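\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hf}{\hat f}
\newcommand{\tS}{\tilde S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\bf A short proof of adaptivity for\\ tensor denoising with trend filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the adaptive oracle inequality of Ortelli and van de Geer for least squares penalized by the $k^{\rm th}$-order Vitali variation of a $d$-dimensional tensor.

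Their theorem covers $k\le 4$. Our argument covers every $k$, a case they left open, and saves a logarithmic factor for $k\ge 3$.

The main tool is an interpolating tensor in closed form: one minus the noise weights, multiplied by a cut-off function. It is admissible by construction, so no derivatives have to be matched and nothing has to be checked order by order.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a tensor $f^0\in\R^{n_1\times\cdots\times n_d}$ is observed in Gaussian white noise. Vitali trend filtering estimates it by least squares with an $\ell^1$-penalty on $Df$, where $D$ takes $k$ differences along each of the $d$ coordinates. The main result of Ortelli and van de Geer \cite[Theorem 5.2]{tensor} says that, for $k\le 4$, this estimator adapts to the sparsity of $Df^0$. Our purpose is to prove that result more simply.

We first recall earlier work and then describe the idea of the proof.

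\subsection{Literature review: adaptive results for trend filtering}

Trend filtering in one dimension goes back to \cite{steidl,kim,tibs}. Guntuboyina et al.\ \cite{gunt} obtain adaptive bounds for all orders. For the penalized estimator with $k\ge2$, their bound grows like $s^{2k}$ in the number $s$ of jumps. For well-spaced jumps and $k\le 4$, Ortelli and van de Geer \cite{higher} reduce this to linear growth, up to logarithms. Chatterjee \cite{minmax} lists the extension to general orders as unknown.

The case $d=2$, $k=1$ is studied in \cite{image} and, for the related Hardy--Krause variation, in \cite{fang}. For general $d$, the only proof we know is the one in \cite{tensor}.

That proof passes to a synthesis form and invokes an oracle inequality from \cite{higher}, which builds on the projection arguments of Dalalyan, Hebiri and Lederer \cite{dala}. It then bounds an ``effective sparsity'' by means of a tensor $w$ that interpolates the signs of the jumps and obeys $\abs{w}\le 1-v$, for certain noise weights $v$. The tensor $w$ is glued together from pieces whose coefficients solve linear systems. Whether the result obeys the constraint must be verified separately for each $k$, and for $k=4$ this is done numerically.

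\subsection{Adaptation through a dual certificate}

We start from the constraint instead. Around each jump we take
$$ w=\pm(1-v)\times(\text{a smooth cut-off}). $$
Then $\abs w\le 1-v$ is automatic, and the differences of $w$ are controlled by the mean value theorem. Up to a low-dimensional remainder, the relevant part of the noise can be written as $D'\zeta$ with $\abs{\zeta}\le n\lambda v$, where $n=n_1\cdots n_d$ and $\lambda$ is the tuning parameter. Hence $w+\zeta/(n\lambda)$ has entries in $[-1,1]$ and the correct signs at the jumps. Comparing this dual certificate with the optimality conditions gives the theorem.

Several ingredients are borrowed, although all are proved here. Bounding the error by the distance from the noise to a subgradient is the approach of Oymak and Hassibi \cite{oymak}, used for trend filtering in \cite{gunt}. Projecting the noise is due to \cite{dala}, and enlarging the active set to \cite{higher}. Lemma \ref{l.test} is a variant of \cite[Lemma 5.10]{tensor} and uses the same truncation of polynomials. As in \cite{tensor}, our $w$ is a sum of products with at most one non-smooth factor each. Certificates that fall off quadratically, as ours does for $k\ge 3$, are familiar from super-resolution \cite{candes,tang}.

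\subsection{Organization of the paper}

Section \ref{s.model} fixes the setting. Section \ref{s.contr} summarizes what is new and states a special case. Section \ref{s.adapt} states and proves the main theorem, with two calculations placed in Appendix \ref{s.app}. Section \ref{s.concl} concludes.

\section{Model, notation and estimator}\label{s.model}

Write $[a:b]:=\{a,\ldots,b\}$ and $[b]:=[1:b]$. Fix integers $d\ge1$ and $1\le k<\min_i n_i$, and put
$$ I:=[n_1]\times\cdots\times[n_d],\qquad J:=[k+1:n_1]\times\cdots\times[k+1:n_d],\qquad n:=\abs I .$$
The data are $Y=f^0+\epsilon\in\R^I$, where the entries of $\epsilon$ are independent $\N(0,\sigma^2)$ with $\sigma>0$. Norms and inner products of tensors are those of the vectors of their entries. The letter $c$ denotes constants that depend only on $k$ and $d$ and may change from line to line. For $t>0$ let
$$ \lambda_0(t):=\sigma\sqrt{\frac{2\log(2n)+2t}{n}} .$$

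\subsection{Estimator}

Let $(\nabla f)(a):=f(a)-f(a-1)$, and let $\nabla_i$ be this difference taken in coordinate $i$. The total difference operator is
$$ D:=n^{k-1}\nabla_1^k\cdots\nabla_d^k:\ \R^I\to\R^J .$$
We write $D'$ for its transpose and $P$ for the orthogonal projection onto the range of $D'$. This range is the orthogonal complement of the nullspace of $D$, so $DP=D$. In \cite{tensor}, $D$ is written $D^k$, and $Pf$ is the $d$-dimensional margin $f_{\N_k^\perp}$.

\begin{definition}[Trend filtering estimator]
For $\lambda>0$, let $\hf$ be any minimizer over $f\in\R^I$ of
$$ \norm{P(Y-f)}_2^2/n+2\lambda\norm{Df}_1 .$$
\end{definition}

\subsection{Active sets}

An active set is a nonempty set $S=\{t_1,\ldots,t_s\}\subseteq J$ of jump locations $t_m=(t_{1,m},\ldots,t_{d,m})$. For $b\in\R^J$, the restriction of $b$ to $J\setminus S$ is denoted by $b_{-S}$. The block at $t_m$ and the enlarged active set are
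$$ K_m:=\prod_{i=1}^d[t_{i,m}:t_{i,m}+k-1],\qquad \tS:=\bigcup_{m=1}^sK_m .$$

\begin{definition}[Hyperrectangular tessellation, \cite{tensor}]
A tessellation for $S$ is a family of boxes $R_m=\prod_{i}[t^-_{i,m}:t^+_{i,m}]$, $m\in[s]$, with union $J$, such that the interiors $\prod_{i}[t^-_{i,m}+1:t^+_{i,m}-1]$ are pairwise disjoint and the interior of $R_m$ contains $K_m$.
\end{definition}

The distances from $K_m$ to the faces of $R_m$ are the positive integers
$$ d^-_{i,m}:=t_{i,m}-t^-_{i,m},\qquad d^+_{i,m}:=t^+_{i,m}-t_{i,m}-k+1 .$$
They enter our bounds through
$$ \ell_{i,m}:=\min\{d^-_{i,m},d^+_{i,m}\},\qquad d_{i,\max}:=\max_{m\in[s]}\max\{d^-_{i,m},d^+_{i,m}\} .$$

\section{Contributions}\label{s.contr}

\begin{itemize}
\item We prove \cite[Theorem 5.2]{tensor} from the optimality conditions, one union bound and two elementary calculations. The synthesis form, the effective sparsity, $\chi^2$-concentration, derivative matching and the monotonicity checks are not needed.
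\item The proof applies to every $k\ge1$. The constant $C=C(k)$ in their condition on $\lambda$ can be taken equal to $1$, for tessellations of any size.
\item For $k\ge3$, one logarithmic factor drops out of the bound.
\end{itemize}

\subsection{Preview of the result}

For evenly spread jumps the result reads as follows.

\begin{theorem}[Adaptivity for every order, simplified]\label{t.simple}
Let $n_1=\cdots=n_d$ and $A\ge1$. Suppose that $S$ has a tessellation in which all $d^\pm_{i,m}$ lie between $A^{-1}(n/s)^{1/d}$ and $A(n/s)^{1/d}$. Take $\lambda=d\,(As^{-1/d})^{k-1/2}\lambda_0(\log n)$. With probability at least $1-1/n$, every $g\in\R^I$ satisfies
\begin{align*}
\norm{P(\hf-f^0)}_2^2/n\le{}&\norm{g-Pf^0}_2^2/n+4\lambda\norm{(Dg)_{-S}}_1\\
&+c_A\,\sigma^2 s^{2k-\frac{2k-1}{d}}\,\frac{\log n}{n}\times
\begin{cases}\log(en/s),&k\le2,\\ 1,&k\ge3,\end{cases}
\end{align*}
where $c_A$ depends only on $k$, $d$ and $A$.
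\end{theorem}

\begin{proof}
Apply Theorem \ref{t.main} with $t=\log n$. In its notation, $\gamma\le(As^{-1/d})^{k-1/2}$ and $G\le s(A^ds)^{2k-1}$, while $\Lambda\le d\log(eA)+\log(n/s)$ for $k\le2$.
\end{proof}

For $d=1$ and any $k\ge3$, the last term is of order $\sigma^2s\log(n)/n$.

\section{Adaptivity}\label{s.adapt}

Throughout this section we fix an active set $S$ and a tessellation for it, and we set
$$ \gamma:=\max_{i\in[d]}\Big(\frac{d_{i,\max}}{n_i}\Big)^{k-1/2},\qquad
G:=\sum_{m=1}^s\prod_{i=1}^d\Big(\frac{n_i}{\ell_{i,m}}\Big)^{2k-1},\qquad
\Lambda:=\begin{cases}\sum_{i=1}^d\log(e\,d_{i,\max}),&k\le2,\\ 1,&k\ge3.\end{cases}$$

\subsection{Main result}

\begin{theorem}[Adaptivity for every order]\label{t.main}
Let $k,d\ge1$, $t>0$ and $\lambda\ge d\,\gamma\,\lambda_0(t)$. With probability at least $1-e^{-t}$, every $g\in\R^I$ satisfies
$$ \norm{P(\hf-f^0)}_2^2/n\le\norm{g-Pf^0}_2^2/n+4\lambda\norm{(Dg)_{-S}}_1+c\,\lambda^2\Lambda\,G .$$
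\end{theorem}

\begin{proof}
The proof is given in Subsection \ref{ss.proof}.
\end{proof}

\begin{remark}[The theorem of Ortelli and van de Geer follows]
Theorem 5.2 of \cite{tensor} takes $k\le4$, $x,t>0$, an active set away from the boundary of $J$, and
$$ \lambda\ge C\,d\,\Big(\sum_{i=1}^d(d_{i,\max}/n_i)^{2k-1}\Big)^{1/2}\lambda_0(t) .$$
Here $C$ must be large enough, with asymptotic thresholds $1$, $7/4$, $19/4$ and about $12.7$ for $k=1,2,3,4$. It asserts the inequality above, with probability at least $1-e^{-x}-e^{-t}$ and with the last term replaced by
$$ \frac{2\sigma^2}{n}\big(\sqrt x+\sqrt{ks}\big)^2+\mathcal O\bigg(\lambda^2\Big(\sum_{i=1}^d\log(e\,d_{i,\max})\Big)\sum_{m=1}^s\ \sum_{z\in\{-,+\}^d}\Big(\frac{n}{d^{z_1}_{1,m}\cdots d^{z_d}_{d,m}}\Big)^{2k-1}\bigg),$$
for fixed $k$ and $d$. For any $C\ge1$, their condition on $\lambda$ implies ours. Moreover $\Lambda\le\sum_i\log(e\,d_{i,\max})$, and the $m^{\rm th}$ term of $G$ is one of the terms in the sum over $z$. So Theorem \ref{t.main} contains their statement.
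\end{remark}

\subsection{Some definitions}

Near $t_m$ we use the local coordinates
$$ y^m(j):=\Big(\frac{j_1-t_{1,m}}{\ell_{1,m}},\ldots,\frac{j_d-t_{d,m}}{\ell_{d,m}}\Big),\qquad j\in\Z^d .$$

\begin{definition}[Noise weights]
With $\alpha:=\min\{k-1/2,\,2\}$, let
$$ v(y):=\frac1d\sum_{i=1}^d\min\{1,\abs{y_i}^\alpha\}\in[0,1],\qquad y\in\R^d .$$
\end{definition}

\begin{definition}[Interpolating tensors]
With $\rho(x):=\max\{1-x^2,0\}^{k+1}$, let
$$ w_m(j):=\big(1-v(y)\big)\prod_{i=1}^d\rho(y_i),\qquad\text{where } y=y^m(j).$$
\end{definition}

If $w_m(j)\neq0$, then $\abs{j_i-t_{i,m}}<\ell_{i,m}$ for all $i$. Thus $w_m$ is supported in the interior of $R_m$, and we may regard $w_1,\ldots,w_s$ as elements of $\R^J$ with disjoint supports. By construction,
\begin{equation}\label{e.w}
w_m(t_m)=1,\qquad 0\le w_m(j)\le1-v(y^m(j)) .
\end{equation}

\subsection{Oracle inequality via a dual certificate}

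For $g=Pf^0$ with $Dg$ supported in $S$, the next lemma is the deterministic bound of \cite{oymak}.

\begin{lemma}[A certificate bounds the error]\label{l.basic}
Let $g\in\R^I$, and let $u\in[-1,1]^J$ agree with $\operatorname{sign}(Dg)$ on $S$. Then
$$ \norm{P(\hf-f^0)}_2^2\le\norm{g-Pf^0}_2^2+4n\lambda\norm{(Dg)_{-S}}_1+\norm{P\epsilon-n\lambda D'u}_2^2 .$$
\end{lemma}

\begin{proof}
Since $DP=D$ and $\norm{Pg-Pf^0}_2\le\norm{g-Pf^0}_2$, we may assume that $\hf$, $f^0$ and $g$ lie in the range of $P$. The optimality conditions give $\hat u\in[-1,1]^J$ with
$$ \hf-f^0=P\epsilon-n\lambda D'\hat u,\qquad \ip{\hat u}{D\hf}=\norm{D\hf}_1 .$$
Put $h:=\hf-g$ and $\xi:=P\epsilon-n\lambda D'u$. Then
$$ \ip{\hf-f^0-\xi}{h}=n\lambda\ip{u-\hat u}{D\hf}+n\lambda\ip{\hat u-u}{Dg}\le2n\lambda\norm{(Dg)_{-S}}_1 ,$$
because $\ip{u-\hat u}{D\hf}\le0$ and $(\hat u_j-u_j)(Dg)_j\le0$ for $j\in S$. Therefore
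\begin{align*}
\norm{\hf-f^0}_2^2-\norm{g-f^0}_2^2&=2\ip{\hf-f^0}{h}-\norm h_2^2\\
&\le4n\lambda\norm{(Dg)_{-S}}_1+2\ip\xi h-\norm h_2^2 .
\end{align*}
Finally, $2\ip\xi h-\norm h_2^2\le\norm\xi_2^2$.
\end{proof}

\subsection{Bound on the noise}

\begin{lemma}[Short test tensors]\label{l.test}
For each $m\in[s]$ and $j\in R_m$ there is a tensor $\psi\in\R^I$ such that $D\psi=1_{\{j\}}$ outside $K_m$ and
$$ \norm\psi_2\le\sqrt n\,d\,\gamma\,v(y^m(j)) .$$
\end{lemma}

\begin{proof}
The tensor is written down in Appendix \ref{a.test}.
\end{proof}

\begin{lemma}[Splitting the noise]\label{l.noise}
We can write $P\epsilon=D'\zeta+\eta$ in such a way that, with probability at least $1-e^{-t}$,
$$ \norm\eta_2^2\le k^ds\,n\lambda_0^2(t)\qquad\text{and}\qquad
\abs{\zeta_j}\le n\,d\,\gamma\,\lambda_0(t)\,v(y^m(j))\quad\text{for all } m\in[s],\ j\in R_m .$$
\end{lemma}

\begin{proof}
Let $H\subseteq\R^J$ consist of the tensors that vanish on $\tS$, and let $\Pi$ be the orthogonal projection onto $D'H$. Choose $\zeta\in H$ with $D'\zeta=\Pi\epsilon$, and put $\eta:=(P-\Pi)\epsilon$. Then $\eta$ is the projection of $\epsilon$ onto a fixed space of dimension at most $\abs\tS=k^ds$.

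Let $j\in R_m$ and take $\psi$ from Lemma \ref{l.test}. As $\zeta$ vanishes on $K_m$,
$$ \zeta_j=\ip{\zeta}{D\psi}=\ip{\Pi\epsilon}{\psi}=\ip{\epsilon}{\Pi\psi} .$$
So $\zeta_j$ is a centred Gaussian variable with standard deviation at most $\sigma\norm\psi_2$.

Consider the $\zeta_j$ with $j\in J\setminus\tS$, together with the coordinates of $\eta$ in an orthonormal basis of its space. These are at most $n$ centred Gaussian variables. Each has probability at most $e^{-t}/n$ of exceeding, in absolute value, $\sqrt{2\log(2n)+2t}=\sqrt n\lambda_0(t)/\sigma$ times its standard deviation. When none of them does, both claims hold.
\end{proof}

\subsection{Bound on the interpolating tensors}

\begin{lemma}[The cost of one jump]\label{l.energy}
For each $m\in[s]$,
$$ n\norm{D'w_m}_2^2\le c\,\Lambda\prod_{i=1}^d\Big(\frac{n_i}{\ell_{i,m}}\Big)^{2k-1}.$$
\end{lemma}

\begin{proof}
This is an application of the mean value theorem, carried out in Appendix \ref{a.energy}.
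\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.proof}

We work on the event of Lemma \ref{l.noise}, which does not depend on $g$. By the condition on $\lambda$,
\begin{equation}\label{e.zeta}
\abs{\zeta_j}/(n\lambda)\le v(y^m(j))\le1\qquad\text{for all } m\in[s],\ j\in R_m .
\end{equation}
Given $g$, define
$$ w:=\sum_{m=1}^s\operatorname{sign}\big((Dg)_{t_m}\big)\,w_m,\qquad u:=w+\frac{\zeta}{n\lambda} .$$
On the support of $w_m$, \eqref{e.w} and \eqref{e.zeta} give $\abs u\le(1-v)+v=1$. Outside all these supports, \eqref{e.zeta} alone gives $\abs u\le1$, since the boxes cover $J$. Because $v(0)=0$, we also have $u=\operatorname{sign}(Dg)$ on $S$. Hence Lemma \ref{l.basic} applies, and it remains to bound
$$ \norm{P\epsilon-n\lambda D'u}_2^2/n=\norm{\eta-n\lambda D'w}_2^2/n\le2k^ds\,\lambda_0^2(t)+2\lambda^2\,n\norm{D'w}_2^2 .$$

Every term of $G$ is at least $(n_1/d_{1,\max})^{2k-1}\ge\gamma^{-2}$. Thus
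$$ s\lambda_0^2(t)\le s\lambda^2\gamma^{-2}\le\lambda^2G\le\lambda^2\Lambda\,G .$$
An entry of $D'w$ involves at most $(k+1)^d$ entries of $w$, and so at most $(k+1)^d$ of the tensors $w_m$. The Cauchy--Schwarz inequality and Lemma \ref{l.energy} now yield
$$ n\norm{D'w}_2^2\le(k+1)^d\sum_{m=1}^sn\norm{D'w_m}_2^2\le c\,\Lambda\,G .$$
This proves the theorem. \hfill$\square$

\begin{remark}[Why a logarithm disappears for $k\ge3$]
At local distance $\abs x\le1$ from a jump, the certificate must leave room $\abs x^{k-1/2}$ for the noise. The $k^{\rm th}$ derivative of this function has size $\abs x^{-1/2}$, and summing its square produces the logarithm. For $k\ge3$ the smooth function $x^2$ already leaves enough room. We are free to use it because we prescribe the sign only at $t_m$, whereas \cite{tensor} prescribes it on the whole block $K_m$.
\end{remark}

\section{Conclusion}\label{s.concl}

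One explicit dual certificate proves the adaptivity of Vitali trend filtering for all orders and dimensions. The restriction $k\le4$ in \cite{tensor} came only from the way the interpolating tensor was built.

Like the theorem it reproves, Theorem \ref{t.main} concerns the $d$-dimensional margin. The passage from margins to the whole tensor, and the $\ell^1$-rates, are separate arguments in \cite{tensor} that we have not revisited.

\appendix

\section{Proofs of Section \ref{s.adapt}}\label{s.app}

\subsection{Proof of Lemma \ref{l.test}}\label{a.test}

Consider the polynomial $p(a):=\prod_{b=1}^{k-1}(1+a/b)$ of degree $k-1$. For integers $a\ge0$ it equals $\binom{a+k-1}{k-1}$, so by Pascal's rule $\nabla^k$ maps the sequence $p(a)1_{\{a\ge0\}}$ to $1_{\{0\}}$. The product formula shows that, for integers $a$,
\begin{equation}\label{e.p}
p(a)=0\quad\text{if }-k<a<0,\qquad\quad\abs{p(-k-a)}=p(a)\le(a+1)^{k-1}\quad\text{if }a\ge0 .
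\end{equation}
In each coordinate we truncate the same polynomial at two places. For $r\in[n_i]$ let
$$ \phi_i(r):=n_i^{1-k}\,p(r-j_i)\,1_{\{r\ge j_i\}},\qquad\chi_i(r):=n_i^{1-k}\,p(r-j_i)\,1_{\{r\ge t_{i,m}\}} ,$$
and define
$$ \psi(r_1,\ldots,r_d):=\prod_{i=1}^d\phi_i(r_i)-\prod_{i=1}^d\chi_i(r_i) .$$
We have $n_i^{k-1}\nabla^k\phi_i=1_{\{j_i\}}$. Also $(\nabla^k\chi_i)(r)=0$ for $r<t_{i,m}$ and for $r\ge t_{i,m}+k$, since $\nabla^k$ annihilates $p$. Hence $D\psi=1_{\{j\}}$ outside $K_m$.

Let $\delta_i$ be the distance from $j_i$ to $[t_{i,m}:t_{i,m}+k-1]$. By \eqref{e.p}, on whichever side of this interval $j_i$ lies, the nonzero entries of $\phi_i-\chi_i$ are, up to sign, the $\delta_i$ numbers $n_i^{1-k}p(a)$ with $0\le a<\delta_i$. Therefore
$$ \norm{\phi_i-\chi_i}_2^2\le n_i(\delta_i/n_i)^{2k-1} .$$
Again by \eqref{e.p}, $\abs{\phi_i}\le1$ and $\abs{\chi_i}\le1$, so that $\abs{\psi(r_1,\ldots,r_d)}\le\sum_i\abs{\phi_i(r_i)-\chi_i(r_i)}$. The triangle inequality gives
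$$ \norm\psi_2\le\sum_{i=1}^d\sqrt{n/n_i}\,\norm{\phi_i-\chi_i}_2\le\sqrt n\sum_{i=1}^d(\delta_i/n_i)^{k-1/2} .$$
Put $y=y^m(j)$. We have $\delta_i\le d_{i,\max}$ because $j\in R_m$, and also $\delta_i\le\abs{j_i-t_{i,m}}\le d_{i,\max}\abs{y_i}$. Since $\alpha\le k-1/2$, it follows that $(\delta_i/n_i)^{k-1/2}\le\gamma\min\{1,\abs{y_i}^\alpha\}$. Summing over $i$ proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{l.energy}}\label{a.energy}

Put $\kappa(x):=\abs x^\alpha\rho(x)$. For $F\in\{\rho,\kappa\}$ and an integer $\ell\ge1$, let $F_\ell(a):=F(a/\ell)$ and
$$ E(F,\ell):=\sum_{a\in\Z}\big((\nabla^kF_\ell)(a)\big)^2 .$$
Only indices with $-\ell<a<\ell+k$ contribute. If $F$ is $C^k$ on $[(a-k)/\ell,\,a/\ell]$, the mean value theorem for differences provides a point $\theta$ in this interval with
\begin{equation}\label{e.mvt}
(\nabla^kF_\ell)(a)=\ell^{-k}F^{(k)}(\theta) .
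\end{equation}
As $\rho$ is $C^k$ with compact support, we get $E(\rho,\ell)\le c\,\ell^{1-2k}$. For $k\ge3$ the same bound holds for $\kappa(x)=x^2\rho(x)$.

For $k\le2$ we have $\abs{\kappa(x)}\le\abs x^{k-1/2}$ and, by Leibniz's rule, $\abs{\kappa^{(k)}(x)}\le c\abs x^{-1/2}$ for $x\ne0$. By the first bound, the terms of $E(\kappa,\ell)$ with $\abs a\le2k$ are at most $c\,\ell^{1-2k}$. If $\abs a>2k$, then \eqref{e.mvt} applies with $\abs\theta\ge\abs a/(2\ell)$, and by the second bound the term is at most $c\,\ell^{1-2k}/\abs a$. Hence $E(\kappa,\ell)\le c\,\ell^{1-2k}\log(e\ell)$.

Now write, with $y=y^m(j)$,
$$ w_m(j)=\prod_{l=1}^d\rho(y_l)-\frac1d\sum_{i=1}^d\kappa(y_i)\prod_{l\ne i}\rho(y_l) .$$
Each of these $d+1$ products $\prod_lF_l(y_l)$ vanishes outside $J$. On such tensors $D'$ acts as $n^{k-1}\nabla_1^k\cdots\nabla_d^k$, up to a sign and a shift of the indices. The image of a product under $D'$ therefore has squared norm at most
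$$ n^{2k-2}\prod_{l=1}^dE(F_l,\ell_{l,m})\le c\,\Lambda\,n^{2k-2}\prod_{l=1}^d\ell_{l,m}^{1-2k} ,$$
because at most one of its factors is $\kappa$. The triangle inequality completes the proof. \hfill$\square$

\end{document}
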